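\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Zs}{\mathbb{Z}}
\newcommand{\cf}{{c\uparrow}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\ $\Box$\medskip}
\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{COR}[THE]{Corollary}
\newtheorem{RMK}[THE]{Remark}

\begin{document}

\title{Morse Novikov Theory without Weak Properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harvey and Minervini proved that the stable manifolds of a weakly proper Smale gradient flow compute cohomology with compact/forward supports. We remove the assumption of weak properness. For every Smale gradient flow, their complex computes this cohomology \emph{relative to the set of points which escape upward at finite height}. On a complete manifold, a generic $C^1$-small perturbation of any function or closed 1-form is weakly proper. This fails on every incomplete manifold, and it fails on $\Rs^2$ for $C^{1,\alpha}$ perturbations. Nevertheless, on a manifold of bounded geometry every smooth function has uniformly $C^\infty$-small perturbations whose critical points generate an integral Morse complex of currents.
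\end{abstract}

\section*{Introduction}

The finite volume method of Harvey and Lawson [HL] was extended to noncompact manifolds by Harvey and Minervini [HM], under one assumption at infinity, which they named weak properness. Our purpose is to do without that assumption. We describe the results for functions first, and then those for closed 1-forms.

\subsection*{Part 1: Morse theory}

Let $Y$ be a connected oriented Riemannian $n$-manifold without boundary, $f$ a Morse function, and $\phi_t$ the flow of $-\nabla f$. A critical point $x$ of index $\#(x)$ has a \textbf{stable manifold} $S_x$ of codimension $\#(x)$, lying above $x$, and an \textbf{unstable manifold} $U_x$, lying below it. The flow is \textbf{Smale} if every $S_x$ is transversal to every $U_y$. It is \textbf{weakly proper} if broken flow lines meet the slabs $\{a\le f\le b\}$ in compact sets. A closed set is \textbf{compact/forward}, or c/f, if it meets every $\{f\le b\}$ in a compact set. Adding a bounded function to $f$ changes neither this family of sets nor the cohomology $H^*_\cf(Y)$ with supports in it.

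For compact $Y$, the Morse complex was realized as the complex of currents spanned by the $S_x$ in [La] and [HL]. For noncompact $Y$ one uses the complex $\cS^*_\cf$ of possibly infinite sums $\sum a_xS_x$ with c/f support.\medskip

\noindent\textbf{Theorem of Harvey and Minervini} ([HM], Theorems 2.5 and 2.8). \emph{If the flow is Smale and weakly proper, then $H^k(\cS^*_\cf)\approx H^k_\cf(Y)$, with integer or real coefficients.}\medskip

The Smale condition can be arranged by changing the metric. Weak properness cannot: the function $y^2-e^{-x}$ on $\Rs^2$ has no critical points, although $H^1_\cf(\Rs^2,\Zs)=\Zs$. Other noncompact theories also restrict the behavior at infinity. Cieliebak and Frauenfelder [CF] assume compactness of the space of flow lines in each action window, and Dai and Yan [DY] assume tameness of $f$. Doan and Mu\~noz-Ech\'aniz [DM] allow the Palais--Smale condition to fail. They require a suitable compactification of $(Y,f)$, and use an unbounded perturbation and an action cutoff. This leaves the following question.\medskip

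\noindent\textbf{Q}. What remains of the theorem when nothing is assumed about $f$ at infinity?\medskip

Our first answer leaves the flow as it is. Let $E$ be the set of points from which an ascending broken flow line runs to infinity while $f$ stays bounded. For every Smale flow, the stable manifolds with c/f closure still form a complex of currents, and Theorem \ref{relative} gives an exact sequence
\[
\cdots\to H^k(\cS^*_\cf)\to H^k_\cf(Y)\to H^k_\cf(E)\to H^{k+1}(\cS^*_\cf)\to\cdots
\]
So the map of [HM] is an isomorphism in all degrees exactly when $H^*_\cf(E)=0$. A weakly proper flow has $E=\emptyset$, but the descending half of that hypothesis plays no role. We use this freedom to give every polynomial a finite Morse complex (Theorem \ref{poly}).

The second answer is that weak properness is generic. If $Y$ is complete and $f$ is any smooth function, the flow of $f+h$ is Smale and weakly proper for a generic $h$ which tends to zero at infinity together with $dh$ (Theorem \ref{generic}). Theorem \ref{sharp} shows that completeness is necessary, and that one cannot ask for a H\"older bound on $dh$, even on $\Rs^2$.

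The third answer is that the conclusion of the theorem survives in the smooth topology, where its hypothesis is no longer dense. If $Y$ has bounded geometry, every smooth $f$ has perturbations, uniformly small with all derivatives, for which $H^*_\cf(Y,\Zs)$ is computed by a complex of integral currents with exactly one generator for each critical point (Theorem \ref{smooth}). The complex also computes the homology of all pairs of superlevel sets. Here each generator agrees with the stable manifold near its critical point, and we do not claim that the differential counts flow lines.

The last two answers extend, from an extremum to a whole Morse complex, the smooth variational principle of [DGZ] and its Riemannian version [AFL]. The proofs borrow the Agmon length, used for instance in [DY], and Struwe's monotonicity trick [St]. The device of absorbing higher terms into a generator comes from Barannikov's normal form [Ba].

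\subsection*{Part 2: Novikov theory}

For a Morse 1-form on a compact manifold $X$, the flow lifted to a covering where the form is exact is automatically weakly proper. In this way Novikov homology is identified in [HM] with c/f cohomology, as a module over the Novikov ring. Our first two answers are compatible with coverings, and Theorem \ref{novikov} extends the identification to noncompact $X$. It holds in relative form for every Smale flow, and in absolute form for generic forms in every cohomology class when $X$ is complete. The transversality lemma we need is proved in an appendix.

\section{Escaping Flow Lines}

A conformal change of metric only reparametrizes the flow lines. By such a change outside a given compact set, one can make both the metric and the flow complete. We therefore assume the flow complete whenever only its flow lines matter. Currents are graded by codimension, $d$ extends the exterior derivative, and orientations are as in [HM].

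\begin{DEF}
An ascending or descending half flow line \textbf{escapes} if $f$ is bounded on it and it eventually leaves every compact set.
\end{DEF}

If $f$ is bounded on a half line, all accumulation points of the half line are critical. When $f$ is Morse, the half line thus either converges to a critical point or escapes. In a Smale flow the index increases strictly along ascending broken lines, so each contains at most $n+1$ critical points. Hence \emph{a Smale flow is weakly proper if and only if no half line escapes}.

We take the following from [HM], Theorem 1.6, Corollary 1.8 and Lemma 2.3. The volume bounds are proved in [M].

\begin{THE}[Harvey, Minervini]\label{HM}
Suppose the flow is complete, Smale and weakly proper. Then all $S_x$ and $U_x$ have locally finite volume, and
\begin{equation}\label{bdry}
dS_x=\sum_{\#(y)=\#(x)+1}n_x^y\,S_y ,
\end{equation}
where $n_x^y$ is the signed number of flow lines joining $x$ and $y$. For a smooth form $\alpha$ with c/f support, $\mathbf{P}\alpha=\lim_{t\to\infty}\phi_t^*\alpha$ and $\mathbf{T}\alpha=\int_0^\infty\phi_t^*(\iota_{\nabla f}\alpha)\,dt$ exist as currents, and
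\begin{equation}\label{MCH}
\mathbf{P}\alpha=\sum_x\Big(\int_{U_x}\alpha\Big)S_x,\qquad
d\mathbf{T}\alpha+\mathbf{T}d\alpha=\alpha-\mathbf{P}\alpha .
\end{equation}
\end{THE}

Write $p\preceq q$ if an ascending broken flow line leads from $p$ to $q$. Precisely, $\preceq$ is the smallest transitive relation such that $\phi_t(q)\preceq q$ for $t\ge0$, and $p\preceq x\preceq q$ for $p\in U_x$, $q\in S_x$.

\begin{DEF}
The \textbf{shadow} $\Sh(A)$ of a set $A$ consists of the points $q$ with $p\preceq q$ for some $p\in A$. The \textbf{escape set} $E$ consists of the points whose shadow contains an escaping ascending half line.
\end{DEF}

If $A$ misses $E$, so does $\Sh(A)$. We do not assume that $E$ is closed.

\begin{LE}\label{shadow}
Suppose the flow is Smale. If a c/f set misses $E$, its shadow is c/f. A critical point $x$ lies outside $E$ if and only if $\overline{S_x}$ is c/f.
\end{LE}

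\pf Fix $b$. Call a point $p\notin E$ \emph{bad} if there are $p_i\to p$ and $q_i\succeq p_i$, with $f(q_i)\le b$, such that no subsequence of $q_i$ converges to a point of $\Sh(p)$. The first statement follows if there are no bad points.

Let $p$ be bad and not critical. For fixed $t$ and large $i$ we have $\phi_{-t}(p_i)\preceq q_i$, since otherwise the $q_i$ would accumulate on $\phi_{[-t,0]}(p)$. So $f\le b$ on the ascending half line of $p$, which therefore converges to a critical point $x$. A diagonal sequence shows that $x$ is bad.

Let $p$ be bad and critical. A small closed ball $B$ about $p$ contains no other critical point, and no $q_i$ with $i$ large. Let $p_i'$ be the first point on $\partial B$ of a broken line from $p_i$ to $q_i$. We may assume $p_i'\to p'$. The descending line from $p_i'$ stays in $B$ for a time tending to infinity. Hence $p'\in S_p-\{p\}$, and $p'$ is bad.

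A bad point thus produces an infinite ascending chain of critical points, contrary to the Smale condition. For the second statement, the inclination lemma [PM] gives $S_y\subset\overline{S_x}$ whenever $x\preceq y$. So $S_x\subset\Sh(x)\subset\overline{S_x}$, and no c/f set contains an escaping half line.\epf

\section{Generic Flows are Weakly Proper}

In this section we work with a closed 1-form $\omega$ on a connected Riemannian manifold $X$. Functions are the case $\omega=df$. A \emph{connecting line} is a flow line which converges to a zero at both ends. It is \emph{transversal} if the stable and unstable manifolds containing it are transversal along it.

Fix any continuous $\varepsilon:X\to(0,1]$ and put $\|h\|=\sup(|h|/\varepsilon+|dh|)$. For $N\subset X$ open, let $\cH(N)$ be the completion of $C_c^\infty(N)$ with respect to $\|\cdot\|$ and the $C^k$ norms on compact sets. This is a separable Fr\'echet space of smooth functions. Its elements vanish to infinite order off $N$, and $|h|/\varepsilon+|dh|\to0$ at infinity.

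\begin{THE}\label{generic}
Let $X$ be complete and $\omega$ any closed 1-form. Let $Q$ be a compact set, possibly empty, in which all zeros are nondegenerate and all connecting lines are transversal. Then for $h$ in a residual subset of $\cH(X-Q)$, the form $\omega+dh$ is Morse, its flow is Smale, and the lifted flow is weakly proper on every covering where $\omega$ is exact.
\end{THE}

The proof needs a lemma. The \emph{Agmon length} of a piecewise smooth path is $L_\omega(\gamma)=\int_\gamma|\omega|\,ds$. For a flow line of $\omega$, it equals the variation of a primitive of $\omega$. By completeness there is a smooth proper $\rho:X\to[0,\infty)$ with $|d\rho|\le1$. Fix $\theta\in C_c^\infty(0,1)$ with $|\theta'|\le1$, such that each of the equations $\theta'=1$ and $\theta'=-1$ holds on an interval of length $1/3$.

\begin{LE}\label{collar}
Let $\sigma>0$, and let $c$ be a regular value of $\rho$ such that the pullback of $\omega$ to $\rho^{-1}(c)$ has finitely many zeros. Put
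\[
C=\rho^{-1}([c,c+\delta]),\qquad k=\sigma\delta\,\theta\big((\rho-c)/\delta\big).
\]
For all small $\delta>0$ we have $\|k\|\le2\sigma$, and the following holds. If $|\omega'-\omega-dk|\le\delta$ on $C$, then every path in $C$ from $\{\rho=c\}$ to $\{\rho=c+\delta\}$ has $L_{\omega'}\ge\sigma\delta/12$.
\end{LE}

\pf The bound on $\|k\|$ is clear. Near $\rho^{-1}(c)$ write $\omega=a\,d\rho+\beta$ with $\beta\perp d\rho$, so that $\omega+dk=(a+\sigma\theta')d\rho+\beta$. Choose $r>0$ so that the zeros of $\beta$ on $\rho^{-1}(c)$ are more than $4r$ apart, and so that near this level $a$ oscillates by at most $\sigma$ on sets of diameter $\le4r$. Let $B$ be the union of the open $r$-balls about these zeros. There is $\nu>0$ such that $|\omega'|\ge|\beta|-\delta\ge\nu$ on $C-B$ for all small $\delta$.

A path of diameter greater than $4r$ has length at least $r$ outside $B$. Its Agmon length is then at least $\nu r$, which exceeds $\sigma\delta/12$ for small $\delta$.

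On any other path, either $a\ge-\sigma/2$ throughout or $a\le\sigma/2$ throughout. Where $\theta'=1$ in the first case, and where $\theta'=-1$ in the second, we get
\[
|\omega'|\ge\tfrac12\sigma|d\rho|-\delta\ge\tfrac14\sigma|d\rho| .
\]
On that part of the path $\rho$ varies by at least $\delta/3$.\epf

\noindent\textbf{Proof of Theorem \ref{generic}}. Let $\mathcal O_m$ be the set of $h$ for which there is $R>m$ such that all paths from $\{\rho\le m\}$ to $\{\rho\ge R\}$ have $L_{\omega+dh}\ge m$. We show that its interior is dense. Given $h_0$, $\sigma>0$ and a compact $K\supset Q$, it suffices to find an interior point $h$ with $\|h-h_0\|\le3\sigma$ and $h=h_0$ near $K$.

Take a closed interval $I$ of length $24m/\sigma$, lying above $m$ and above $\rho(K)$. Take a finite dimensional space $W\subset C_c^\infty(X-K)$ whose differentials span the cotangent spaces along $\rho^{-1}(I)$. By the theorems of Sard and Fubini, there is $w\in W$ with $\|w\|\le\sigma$ such that Lemma \ref{collar} applies to $\omega+dh_0+dw$ for almost every $c\in I$. Vitali's covering theorem gives finitely many disjoint intervals $[c_i,c_i+\delta_i]\subset I$, of total length at least $|I|/2$, for which the conclusion of the lemma holds. Let $k_i$ be the corresponding functions, and put $h=h_0+w+\sum k_i$. Then $\|h-h_0\|\le3\sigma$. If $\|h'-h\|<\min\delta_i$, every path across $\rho^{-1}(I)$ has $L_{\omega+dh'}\ge\sigma|I|/24=m$. So $h$ is an interior point.

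Together with the appendix, this gives a residual set of $h\in\bigcap\mathcal O_m$ for which $\omega+dh$ is Morse and Smale. Consider a half line in a covering, on which the primitive is bounded. Its projection has finite Agmon length, so it stays in a compact set and accumulates only at zeros. These are isolated, so the projection converges. The half line itself then converges too.\epf

Completeness is needed here, as it is in Ekeland's principle [Su], and the $C^1$ norm cannot be strengthened.

\begin{THE}\label{sharp}
1. If $X$ is not complete, there is a smooth $f$ such that $f+h$ has an escaping ascending half line whenever $h$ is smooth and $\|h\|$ is small enough.

2. Let $n\ge2$, and let $\mathcal K\subset C^1(\Rs^n)$ be a countable union of compact sets for the topology of local $C^1$ convergence. There is a smooth $f$ such that the Euclidean gradient of $f+h$ has an escaping ascending half line for every smooth $h\in\mathcal K$.
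\end{THE}

By the Arzel\`a--Ascoli theorem, part 2 applies to the set of all functions with uniformly H\"older continuous differential, of any exponent and any size.\medskip

\pf 1. Among the unit speed geodesics from a fixed point, take one whose interval of definition $[0,L)$ is shortest. Then $L<\infty$, and the geodesic leaves every compact set. It is injective, because closed balls of radius less than $L$ about the point are compact. Use Fermi coordinates $(t,z)$ along it. For a smooth $m(t)>0$ with $|m'|\le1$, put
\[
f=3\Big(t-\frac L2-\frac{|z|^2}{m(t)}\Big),\qquad \Gamma=\{f\ge0\}.
\]
Choose $m$ so small that $\Gamma$ lies in the chart and is closed in $X$, and that covectors on $\Gamma$ have at least half their Euclidean norm. Extend $f$ from a neighborhood of $\Gamma$ to $X$. With $\zeta=|z|/m$, we have $|df|\ge\frac32\max(1-\zeta^2,2\zeta)\ge\frac98$ on $\Gamma$.

Suppose $|dh|\le1$ and $|h|\le L/4$. On $\Gamma$ the function $f+h$ is bounded and has no critical point. Its ascending line from a point of $\Gamma$ with $f>L/2$ stays in $\Gamma$, and so escapes.

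2. Write points as $(s,y)\in\Rs\times\Rs^{n-1}$. The construction will use only a cylinder $\Rs\times B$ over a unit ball. By working in widely separated cylinders, we may thus assume $\mathcal K$ compact.

Let $C$ be a middle thirds Cantor set in a segment inside $B$, and let $c\mapsto h_c$ map $C$ continuously onto $\mathcal K$. By extension and smoothing there is a smooth $v$ such that $f_0(s,y)=\int_0^sv(\tau,y)\,d\tau$ satisfies
\[
0<\partial_s(f_0+h_c)(s,c)<e^{-s}\qquad(s\ge0,\ c\in C).
\]
For $j\ge0$, cover $C$ by the interiors of a finite family $\mathcal B_j$ of disjoint closed balls in $B$, each interior to a ball of $\mathcal B_{j-1}$ when $j\ge1$. By compactness we can take them so small that $\partial_s(f_0+h_c)>0$ on $[j,j+1]\times B_j$ whenever $c\in B_j\in\mathcal B_j$.

Let $Z_j$ be the union of the boundary spheres of $\mathcal B_j$. Choose a smooth $w_j(y)\ge0$ which vanishes near $C$ and near all $Z_i$ with $i\ne j$. We require its outward derivative on $Z_j$ to exceed the maximum of $|\nabla(f_0+h)|$ over $[j,j+1]\times B$ and $h\in\mathcal K$. Let $\chi_j(s)$ be smooth and nondecreasing, equal to $0$ for $s\le j-1$ and to $1$ for $s\ge j$. Put $f=f_0+\sum\chi_j(s)w_j(y)$.

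Let $F=f+h_c$ be smooth, let $c\in B_j\in\mathcal B_j$, and let $\Gamma=\bigcup_j[j,j+1]\times B_j$. Then $\partial_sF>0$ on $\Gamma$, and $\nabla F$ points outward along each $[j,j+1]\times\partial B_j$. The descending line from $(i,c)$, for an integer $i\ge1$, therefore stays in $\Gamma$ until it reaches a point $q_i\in\{0\}\times B_0$. Along it, $F\le F(i,c)\le F(0,c)+1$. Let $q$ be a limit point of the $q_i$. By continuous dependence, the whole ascending half line from $q$ lies in the closed set $\Gamma\cap\{F\le F(0,c)+1\}$. This set has no critical points, so the half line escapes.\epf

\section{Forward Supports: the Relative Theorem}

We return to a Morse function $f$ on $Y$, and assume only that its flow is Smale. Coefficients are $\Zs$ or $\Rs$. Call a c/f set $A$ \emph{saturated} if $\Sh(A)=A$. Such sets miss $E$, and by Lemma \ref{shadow} every c/f set which misses $E$ lies in one.

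\begin{PROP}\label{currents}
For each critical point $x\notin E$, the manifold $S_x$ has locally finite volume and satisfies (\ref{bdry}). For each form $\alpha$ with c/f support missing $E$, the currents $\mathbf P\alpha$ and $\mathbf T\alpha$ exist, have c/f support, and satisfy (\ref{MCH}).
\end{PROP}

\pf Let $A$ be a saturated set containing $x$, or $\spt\alpha$. Fix $b$, and let $Q$ be a compact neighborhood of $A\cap\{f\le b+2\}$. After conformal changes outside $Q$, Theorem \ref{generic} gives a function $F$ with $|F-f|<1$ and $F=f$ on $Q$, to which Theorem \ref{HM} applies.

The ascending broken lines of $F$ and $f$ starting in $A\cap\{f\le b+2\}$ agree up to height $b+2$, and afterwards stay in $\{f>b\}$. Those starting in the rest of $A$ also stay in $\{f>b\}$. So the two flows have the same broken lines from $A$ to $\{f<b\}$. On $\{f<b\}$ the assertions involve only these lines, and so follow from Theorem \ref{HM}. Since $b$ is arbitrary, they hold on $Y$. All supports lie in $A$.\epf

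\begin{DEF}
The \textbf{current Morse complex} $\cS^*_\cf$ consists of the sums $\sum a_xS_x$ over c/f sets of critical points which miss $E$, with differential $d$.
\end{DEF}

By Lemma \ref{shadow}, this uses exactly the stable manifolds with c/f closure. For weakly proper flows it is the complex of [HM]. Let $H^*_\cf(Y,E)$ denote sheaf cohomology with supports in the c/f sets which miss $E$. Let $H^*_\cf(E)$ denote the sheaf cohomology of the subspace $E$, with supports in the traces of c/f sets.

\begin{THE}\label{relative}
For every Morse function with Smale gradient flow,
\[
H^k(\cS^*_\cf)\approx H^k_\cf(Y,E).
\]
There is an exact sequence, in which $\mathbf I$ is induced by the inclusion into currents:
\begin{equation}\label{LES}
\cdots\to H^k(\cS^*_\cf)\overset{\mathbf I}{\to}H^k_\cf(Y)\to H^k_\cf(E)\to H^{k+1}(\cS^*_\cf)\to\cdots
\end{equation}
\end{THE}

\pf Locally integral currents form a resolution of $\Zs$, soft by slicing ([Fe], 4.2.1 and 4.4), and all currents form a soft resolution of $\Rs$. Embed the relevant one in the total complex $\cJ^*$ of its canonical flabby resolution. For a closed set $A$, let $\Gamma_A$ be the complex of global sections of $\cJ^*$ supported in $A$. For closed $A'\subset A$, flabbiness shows that $\Gamma_A/\Gamma_{A'}$ computes $H^*(Y-A',Y-A)$.

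Let $A$ be saturated, and let $\cS^*_A$ consist of the sums $\sum_{x\in A}a_xS_x$. We claim that $\cS^*_A\to\Gamma_A$ is an isomorphism in cohomology. Put
\[
A^k=\bigcup\{S_x:\ x\in A,\ \#(x)\ge k\}.
\]
This is the shadow of a c/f set of critical points, hence closed by Lemma \ref{shadow}. So is $A^k-S_x$ when $\#(x)=k$. Thus $A^k-A^{k+1}$ is a closed submanifold of $Y-A^{k+1}$, whose components are the $S_x\approx\Rs^{n-k}$ with $x\in A$ of index $k$. By the Thom isomorphism, the cohomology of $\Gamma_{A^k}/\Gamma_{A^{k+1}}$ is concentrated in degree $k$. It is identified there with $\cS^k_A$, since the current $S_x$ represents the Thom class of its component. Descending induction on $k$ shows that $\cS^*_A\to\Gamma_{A^0}$ is an isomorphism in cohomology.

The open set $W=Y-A$ satisfies $\phi_t(W)\subset W$ for $t\ge0$, so each inclusion $W\subset\phi_t^{-1}(W)$ is a homotopy equivalence. A descending half line which stays in $A$ stays in a compact set, and so lies in $A^0$. Hence $Y-A^0$ is the increasing union of the $\phi_t^{-1}(W)$. It follows that $H^*(Y-A^0,W)=0$, which proves the claim. The direct limit over saturated sets gives the first assertion.

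Since $Y$ is metrizable, a section of $\cJ^k$ over any subset extends to a neighborhood ([G], II.3.3), and hence to $Y$. In particular $\cJ^*|_E$ is a flabby resolution. Consider the restriction map
\[
\Gamma_\cf(Y,\cJ^*)\to\Gamma_\cf(E,\cJ^*|_E).
\]
Its kernel consists of the sections whose support misses $E$. It is also onto. Indeed, given a section over $E$ supported in a c/f set $A$, take a c/f neighborhood $A'$ of $A$, extend by zero to $E\cup(Y-A')$, and then extend to $Y$. The associated long exact sequence is (\ref{LES}).\epf

\begin{COR}\label{exact}
1. The map $\mathbf I$ is an isomorphism in all degrees if and only if $H^*_\cf(E)=0$.

2. The operator $\mathbf T$ takes all test forms to currents with c/f support if and only if $E=\emptyset$. In that case (\ref{MCH}) holds for all forms with c/f support, and over $\Rs$ the operator $\mathbf P$ induces the inverse of $\mathbf I$.
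\end{COR}

\pf Only the necessity of $E=\emptyset$ remains to be shown. Suppose the ascending half line from $p$ escapes, and take $\alpha=\chi\,df$ with a test function $\chi\ge0$, $\chi(p)>0$. Then $\mathbf T\alpha=\int_0^\infty(\chi|\nabla f|^2)\circ\phi_t\,dt$ is positive on a neighborhood of that half line.\epf

For $f=y^2-e^{-x}$, the set $E$ is the $x$-axis, and its c/f subsets are compact. Thus (\ref{LES}) gives $H^1_\cf(\Rs^2,\Zs)=H^1_{cpt}(\Rs,\Zs)=\Zs$, as stated in the introduction.

For polynomials, in contrast with Theorem \ref{sharp}, a single explicit perturbation always empties $E$.

\begin{THE}\label{poly}
Let $Y\subset\Rs^N$ be a smooth semialgebraic submanifold, closed as a subset, with the induced metric. Let $f$ be smooth and semialgebraic. Put $R(p)=(2+|p|^2)^{1/2}$, and $F=f+\epsilon/\log R$ for any $\epsilon>0$. Then the critical set of $F$ is compact, and no ascending half line of $F$ escapes. After an arbitrarily small compactly supported perturbation of $F$, the current Morse complex is finitely generated and computes $H^*_\cf(Y)$.
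\end{THE}

\pf For each $c$ there is $\kappa>0$ such that
\begin{equation}\label{BL}
R|\nabla f|\ge\kappa|f-c|\qquad\text{wherever }|f-c|<\kappa\text{ and }R>1/\kappa
\end{equation}
(compare [DG]). Otherwise there is a semialgebraic arc with $R\to\infty$, $f\to c$, $f\ne c$ and $R|\nabla f|=o(|f-c|)$. Parametrized by $R$, it has speed tending to $1$, and $f-c$ has a Puiseux expansion $aR^{-q}+\cdots$ with $a\neq0$, $q>0$. Differentiating this expansion gives a contradiction.

Put $u=\epsilon/\log R$, so that $R|\nabla u|\le u/\log R$. Suppose an ascending half line escapes, with $F$ increasing to $c$. Then $v=c-f$ satisfies $v>u$ and $v\to0$. Use the parameter $d\tau=ds/R$, which tends to infinity because $|d\log R/d\tau|\le1$. Eventually $R|\nabla u|\le\kappa u/4$, and then (\ref{BL}) gives
\[
\frac{du}{d\tau}\ge-\frac{\kappa u}4,\qquad
\frac{dv}{d\tau}=-R|\nabla F|+\frac{du}{d\tau}\le-\kappa v+\frac{\kappa u}2\le-\frac{\kappa v}2 .
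\]
So $v/u\to0$, a contradiction.

The function $F$ is definable in an o-minimal structure [W], so it has finitely many critical values. Critical points with value $c$ and $R$ large would satisfy $\kappa u\le R|\nabla f|=R|\nabla u|\le u/\log R$, which is impossible. Thus the critical set is compact. Apply the appendix, with $N$ a bounded neighborhood of it. The resulting flow is Smale, has finitely many critical points, and still has $E=\emptyset$.\epf

\begin{RMK}
This cannot be achieved with weakly proper flows. Suppose a bounded perturbation of $x^2+(xy-1)^2$ had a weakly proper Smale flow with finitely many critical points. Then $\Rs^2$ would be their shadow, hence c/f, whereas the polynomial is not proper.
\end{RMK}

\section{Smooth Perturbations: the General Morse Complex}

For $0\le r\le\infty$, let $C^r_b$ be the space of smooth functions with bounded covariant derivatives up to order $r$, with the topology given by their sup norms. We say that $Y$ \emph{has $C^r$ cutoffs} if there is a sequence $\chi_i\in C_c^\infty(Y,[0,1])$, bounded in $C^r_b$, which is eventually $1$ on each compact set. This holds with $r=1$ on every complete manifold. It holds with $r=\infty$ on manifolds of bounded geometry, such as $\Rs^n$ and coverings of compact manifolds.

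\begin{DEF}
Let $x$ be a critical point of a Morse function $F$. A \textbf{cell} at $x$ is a locally integral current $\Sigma_x$ with c/f support, equal to $S_x$ near $x$, such that $F>F(x)$ on $\spt\Sigma_x-\{x\}$.
\end{DEF}

\begin{THE}\label{smooth}
Suppose $Y$ has $C^r$ cutoffs, and let $f$ be any smooth function. There are $h$, arbitrarily small in $C^r_b$, such that $F=f+h$ is Morse and has one cell $\Sigma_x$ at each critical point, with the following properties.

1. Each $d\Sigma_x$ is a finite integer combination of cells.

2. For all $a<b$, the cells with $a<F(x)\le b$, taken modulo higher cells, freely generate a complex whose $k$-th cohomology is $H_{n-k}(\{F>a\},\{F>b\};\Zs)$.

3. The integer sums $\sum a_x\Sigma_x$ over c/f sets of critical points form a complex of currents which computes $H^*_\cf(Y,\Zs)$.
\end{THE}

Some assumption on $Y$ is needed. For $r=2$ and $f$ bounded above, property 2 with $k=n$ gives local maxima of $F$ with values close to $\sup f$. This implies Omori's maximum principle, which fails on some complete manifolds [O].

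We build $F$ and the cells together, after some preliminaries. Let $\cI$ be the complex of locally integral currents with c/f support, which computes $H^*_\cf(Y,\Zs)$. Let $\cI(V)$ consist of those supported in the open set $V$. If $V\supset W$ are open and $W$ contains some $\{f>j\}$, then
\begin{equation}\label{FF}
H^k\big(\cI(V)/\cI(W)\big)=H_{n-k}(V,W;\Zs).
\end{equation}
Indeed, by slicing, the quotient is unchanged if one uses compact supports, and then [Fe], 4.4 applies.

Let $F$ be a Morse function with $F-f$ bounded. The \emph{level} $\ell(\xi)$ of $\xi\in\cI$ is the minimum of $F$ on $\spt\xi$, with $\ell(0)=\infty$. Put $\cI_a=\cI(\{F>a\})$. A \emph{partial complex} is a subcomplex $\cA\subset\cI$ spanned by finitely many cells at distinct critical points. The other critical points are \emph{vacant}. Put $\cA_a=\cA\cap\cI_a$. We write $\Delta_x$ for the cell given by a small closed disk about $x$ in $S_x$.

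A sum $\sum a_x\Sigma_x$ equals $a_xS_x$ near each lowest $x$ with $a_x\ne0$. So $\cA_a$ is spanned by the cells of level greater than $a$. Moreover:\medskip

\noindent$(*)$\quad\emph{If $V\subset\{F>a\}$ is open and $\cA_a\subset\cI(V)$, then $\cI/(\cA+\cI(V))$ is torsion free. In particular so is $\cI/\cA$.}\medskip

To see this, suppose $g\xi-\sum a_x\Sigma_x\in\cI(V)$ with $g\ne0$. We may assume all $F(x)\le a$. Near a lowest $x$ we have $g\xi=a_xS_x$, so $g$ divides $a_x$. Subtract $(a_x/g)\Sigma_x$ from $\xi$ and repeat. In the end $g\xi\in\cI(V)$, and so $\xi\in\cI(V)$.

Given $a\in\Rs$ and an integer $g\ge0$, we write $\xi\equiv\xi'$ when
\[
\xi-\xi'\in d\cI_a+\cA_a+g\cI_a .
\]

\begin{LE}\label{local}
For $c>a$ there is an open set $V\supset\{F\ge c\}$ such that every $\xi\in\cI(V)$ with $d\xi\in\cA+g\cI$ satisfies
\begin{equation}\label{hang}
\xi\equiv\sum m_x\Delta_x+\zeta,\qquad \zeta\in\cI_c .
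\end{equation}
The sum is finite, with $m_x\in\Zs$, and runs over vacant critical points with $F(x)=c$.
\end{LE}

\pf We may increase $a$ so that no cell of $\cA$ has level in $(a,c)$. Let $V'$ be the open set of points of $\{F>a\}$ whose ascending line rises above $c$. Flowing compact sets upward shows that $H_*(V',\{F>c\})=0$.

Let $V$ be the union of $V'$ and the contractible sets $U_x\cap\{F>a\}$, over the critical points with $F(x)=c$. A point near such an $x$ lies either in $V'$ or in the local unstable manifold of $x$. Hence $V$ is open, and these sets are the components of a closed submanifold of $V$. Clearly $V\supset\{F\ge c\}$. By the Thom isomorphism and (\ref{FF}), the cohomology of $\cI(V)/\cI_c$ is free on the normal disks $\Delta_x$.

The subcomplex $\cA_a/\cA_c$ has zero differential, and accounts for the $x$ which are not vacant. So the cohomology of $\cI(V)/(\cA_a+\cI_c)$ is free on the vacant $\Delta_x$. This complex is torsion free by $(*)$, so the same disks generate its cohomology mod $g$. Finally $(*)$ shows that $d\xi\in\cA_a+g\cI(V)$, so $\xi$ is a cocycle mod $g$.\epf

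We say that a statement holds \emph{after a small extension} if it can be achieved by replacing $F$ with a Morse function $F'$ and adding finitely many cells to $\cA$. Here we require that $F'-F$ can be taken in any prescribed neighborhood of $0$ in $C^r_b$, and zero on any prescribed compact set $K$.

Suppose $|F'-F|\le1$ and $K$ is a neighborhood of $\spt\xi\cap\{F\le\ell(\xi)+2\}$. Then $\xi$ keeps its level, and remains a cell if it was one. We say that $\xi$ is \emph{protected}. We always protect the finitely many currents already chosen. Small extensions can therefore be made in succession without losing earlier conclusions.

\begin{LE}\label{minimax}
Let $\xi\in\cI_a$ and $d\xi\in\cA+g\cI$. Either $\xi\equiv0$, or after a small extension with no new cells, (\ref{hang}) holds for some $c>a$, with some $m_x\notin g\Zs$.
\end{LE}

\pf Put $c(F)=\sup\{\ell(\xi'):\xi'\equiv\xi\}$. If this is infinite, choose $\xi_1\equiv\xi$ in $\cI_{a+1}$, and start again with $\xi_1$ and $a+1$. If this goes on forever, the currents in the $i$-th congruence have levels tending to infinity. Their sums are then locally finite with c/f support, and $\xi\equiv0$. So we may assume $c(F)<\infty$.

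Choose $\lambda_0>0$ so that $\lambda(1-\chi_i)$ is as small as required for all $i$ and $0\le\lambda\le\lambda_0$. Then choose $\xi_0\equiv\xi$ with $\ell(\xi_0)>c(F)-\lambda_0$. Enlarge $K$ to protect $\xi_0$ and the currents in this congruence, and take $\chi=\chi_i$ equal to $1$ near $K$.

Choose finitely many nonpositive functions in $C_c^\infty(Y-K)$ whose differentials span the cotangent spaces along $\spt d\chi$. If $w$ is a small positive combination of them, then $F+w$ is Morse. By the theorems of Sard and Fubini, we can choose $w$ so that
\[
F_\lambda=F+w-\lambda(1-\chi)
\]
is Morse for almost every $\lambda$.

Lowering the function lowers all levels and shrinks $\cI_a$. So $c(F_\lambda)$ is nonincreasing on $[0,\lambda_0]$, with values between $\ell(\xi_0)$ and $c(F)$. Its total decrease is less than $\lambda_0$. Hence there is $\lambda\in(0,\lambda_0)$ at which $F_\lambda$ is Morse and $c(F_\lambda)$ has derivative greater than $-1$. Take $F'=F_\lambda$ and $c=c(F')>a$.

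For small $t>0$ we have $c(F_{\lambda+t})>c-t$. So there is $\xi'$, congruent to $\xi$ for $F_{\lambda+t}$ and hence for $F'$, on whose support $F_{\lambda+t}>c-t$. This inequality reads $F'>c-t\chi$. Thus
\[
\spt\xi'\subset\{F'>c\}\cup\big(\spt\chi\cap\{F'\ge c-t\}\big).
\]
Since $\spt\chi$ is compact, for small $t$ this lies in the set $V$ which Lemma \ref{local} provides for $F'$. That gives (\ref{hang}). If all $m_x$ were in $g\Zs$, we would have $\xi\equiv\zeta$ with $\ell(\zeta)>c$, contrary to the definition of $c$.\epf

Simply repeating this lemma for $\zeta$ might give infinitely many levels below a finite height. We avoid that by absorbing $\zeta$ into the new cells. Over the integers this takes a Euclidean algorithm, which is the reason for the modulus $g$.

\begin{PROP}\label{absorb}
Let $\xi\in\cI_a$, $d\xi\in\cA$ and $g\ge0$. After a small extension whose new cells have level greater than $a$, we have $\xi\equiv0$.
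\end{PROP}

\pf We use descending induction on the degree $k$ of $\xi$, there being nothing to prove for $k>n$. For fixed $k$ we treat $g=1,2,3,\dots$ in order, and $g=0$ last. The case $g=1$ is trivial.

The case of degree $k+1$ and $g=0$ has the following consequence. If $\eta$ has degree $k$ and $d\eta\in\cA+\cI_c$, then after a small extension by cells above $c$, we can change $\eta$ by an element of $\cI_c$ so that $d\eta\in\cA$. Call this \emph{completing $\eta$ above $c$}.

By Lemma \ref{minimax} we may assume
\[
\xi=d\beta+s+g\eta+\sum m_x\Delta_x+\zeta,
\]
with $\beta,\eta\in\cI_a$, $s\in\cA_a$, $\zeta\in\cI_c$, and some $m_x\notin g\Zs$. If $g=0$, take $\eta=0$. Applying $d$ and $(*)$ gives $d\eta\in\cA+\cI_c$. Complete $\eta$ and each $\Delta_x$ above $c$, compensating the changes in $\zeta$. We keep the names $\eta,\zeta$ and call the completed disks $\Delta'_x$. Now $d\eta$ and $d\Delta'_x$ lie in $\cA$, and hence so does $d\zeta$.

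Let $g'=vg+\sum u_xm_x$ be the greatest common divisor of $g$ and the $m_x$. Then $g'\ge1$, and $g'<g$ unless $g=0$. By induction, after a small extension by cells above $c$,
\[
\zeta=d\beta'+s'+g'\eta',\qquad \beta',\eta'\in\cI_c,\quad s'\in\cA_c .
\]
By $(*)$ we have $d\eta'\in\cA$. The points $x$ are still vacant, and $\Sigma_x=\Delta'_x+u_x\eta'$ is a cell at $x$ with $d\Sigma_x\in\cA$. Add these cells to $\cA$. Then
\[
\xi=d(\beta+\beta')+\Big(s+s'+\sum m_x\Sigma_x\Big)+g(\eta+v\eta'),
\]
as required.\epf

\noindent\textbf{Proof of Theorem \ref{smooth}}. Start with a Morse function close to $f$ in $C^r_b$, and $\cA=0$. We make a sequence of small extensions. From stage $j$ onward they vanish on the $j$-th set $K_j$ of a compact exhaustion, and protect all currents used so far. Their sizes are summable in $C^r_b$, with a sum as small as we wish. The functions then converge to a Morse function $F$, and all relations obtained along the way hold for $F$. At stage $j$ we give a cell to each vacant $x\in K_j$, by completing $\Delta_x$ above its level. We also perform one task, defined as follows.

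Fix a countable base of $Y$. Let $\mathcal V$ be the countable family of sets $B\cup\{f>j\}$, with $B$ a finite union of basic sets and $j$ an integer. Let $W\subset V$ belong to $\mathcal V$, and let $s$ belong to one of the partial complexes constructed. By (\ref{FF}), the currents $\xi\in\cI(V)$ with $d\xi-s\in\cI(W)$ form countably many classes modulo $d\cI(V)+\cI(W)$. Choose a representative of each. A \emph{task} is such a representative $\xi$ together with rationals $a<b$. Each stage creates countably many tasks, so we can arrange that every task comes up infinitely often. When it does, we check whether, for the function and partial complex of that stage,
\begin{equation}\label{cycle}
\xi\in\cI_a,\qquad d\xi\in\cA+\cI_b .
\end{equation}
If so, we complete $\xi$ above $b$ and apply Proposition \ref{absorb} with $g=0$, obtaining
\begin{equation}\label{bound}
\xi\in d\cI_a+\cA_a+\cI_b .
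\end{equation}

Now let $\cA$ be the union of the partial complexes, and measure levels by the limit $F$. Every critical point has a cell, and property 1 holds. We claim that (\ref{cycle}) implies (\ref{bound}) for all $\xi$ and all real $a<b$. Write $d\xi=s+\zeta$ with $s\in\cA$, $\zeta\in\cI_b$. Choose rationals $a<a'<b<b'$ with $\ell(\xi)>a'$ and $\ell(\zeta)>b'$. Since supports are c/f, there are $W\subset V$ in $\mathcal V$ with
\[
\spt\xi\subset V,\qquad\spt\zeta\subset W,\qquad\inf_VF>a',\qquad\inf_WF>b' .
\]
By uniform convergence, the representative of the class of $\xi$ satisfies (\ref{cycle}) for $a',b'$ at all late stages. Hence it satisfies (\ref{bound}), and so does $\xi$.

The claim says that the injection $\cA_a/\cA_b\to\cI_a/\cI_b$ has acyclic cokernel. With (\ref{FF}), this is property 2. Let $\hat\cA$ be the complex of sums in property 3, so that $\hat\cA\subset\cA+\cI_b$ for every $b$. If $\xi\in\cI_a$ and $d\xi\in\hat\cA$, the claim gives $\xi=d\beta_0+s_0+\xi_1$, with $\beta_0\in\cI_a$, $s_0\in\cA_a$ and $\xi_1\in\cI_{a+1}$. Iterating, we get $\xi=d\sum\beta_i+\sum s_i$, where $\sum\beta_i\in\cI$ and $\sum s_i\in\hat\cA$. So $\cI/\hat\cA$ is acyclic, which is property 3.\epf

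\section{Novikov Theory: Noncompact Case}

Let $\omega$ be a closed 1-form on a connected oriented Riemannian manifold $X$. Let $Y\to X$ be a connected regular covering, with group $G$, on which $\omega$ lifts to $df$. Each $t\in G$ has a constant \emph{period} $f\circ t-f$. The \textbf{Novikov ring} $\Lambda$ consists of the formal sums $\sum a_tt$ which have only finitely many nonzero terms with period below any given bound. Coefficients are $\Zs$ or $\Rs$.

\begin{THE}\label{novikov}
1. If $\omega$ is Morse and its flow is Smale, then $H^k(\cS^*_\cf)\approx H^k_\cf(Y,E)$ as $\Lambda$-modules, and (\ref{LES}) is a sequence of $\Lambda$-modules.

2. If $X$ is complete and $\omega$ is arbitrary, then for $h$ in a residual subset of $\cH(X)$, the complex $\cS^*_\cf$ of $\omega+dh$ contains all the lifted stable manifolds. Its cohomology is the $\Lambda$-module $H^*_\cf(Y)$ determined by $\omega$.
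\end{THE}

\pf The set $E$ is $G$-invariant. If $A$ is c/f and $\sum a_tt\in\Lambda$, the translates $tA$ with $a_t\ne0$ form a locally finite family with c/f union. The resolution $\cJ^*$ is canonical, so $G$ acts on it. Therefore $\Lambda$ acts on the complexes in the proof of Theorem \ref{relative} whose cohomology appears in its statement, and the maps between them commute with this action. This proves part 1. For part 2, Theorem \ref{generic} gives a Smale flow with $E=\emptyset$. The lift of $h$ is bounded, so it does not change the c/f sets.\epf

When $X$ is compact, $E$ is empty, and part 1 recovers the description of Novikov homology in [HM], Theorems 3.5 and 4.5. In general the form may have infinitely many zeros, and the complex need not be finitely generated over $\Lambda$.

\section*{Appendix}

We prove the form of the Kupka--Smale theorem used above. The argument is the classical one (cf. [PM]), with the metric fixed and only exact perturbations allowed.\medskip

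\noindent\textbf{Lemma}. \emph{Let $N\subset X$ be open. Suppose that the zeros of the closed form $\omega$ outside $N$ are nondegenerate, and that its connecting lines which miss $N$ are transversal. Then $\omega+dh$ is Morse and Smale for $h$ in a residual subset of $\cH(N)$.}\medskip

\pf Each $h$ vanishes to infinite order off $N$. The zeros outside $N$, the connecting lines missing $N$, and the linearized equations along them therefore do not depend on $h$. For a compact $K\subset N$, nondegeneracy of the zeros in $K$ is an open condition, dense by Sard's theorem. So the Morse condition is residual.

Let $x,y$ be nondegenerate zeros of $\omega+dh_0$, possibly equal. For $h$ in a neighborhood $\mathcal N$ of $h_0$, they persist. The local unstable manifold of the first and the local stable manifold of the second are parametrized by maps $u_h,s_h$ of compact disks. These depend continuously on $h$ in $C^1$, and smoothly in finite dimensional families. Fix a compact $K$ and an integer $T$. Let $\mathcal B\subset\mathcal N$ be the set of $h$ for which $\phi_T\circ u_h$ and $s_h$ meet nontransversally at the end of a flow segment lying in $K$. This set is closed in $\mathcal N$. Since $\cH(N)$ is separable, countably many such sets cover all $h$ which are Morse but not Smale. It remains to show that $\mathcal B$ has empty interior.

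At a nontransversal intersection, take a covector $\vartheta\ne0$ annihilating both tangent spaces. Transport it by the linearized flow along the connecting line $\gamma$, so that $\vartheta(\dot\gamma)=0$. Perturb $h$ by a function $w\in C_c^\infty(N)$ vanishing near the two zeros. By variation of constants, the first order relative displacement of the two manifolds, paired with $\vartheta$, is $\pm\int_\gamma\vartheta(\nabla w)\,dt$.

The line $\gamma$ meets $N$, and is an embedded arc there. So we can choose $w$ with $dw=b\,\vartheta$ along $\gamma$, for a nonzero bump function $b\ge0$. The integral is then nonzero. By compactness, finitely many such $w$ give a family which, for small parameter values, is transversal at all the intersections considered. Sard's theorem provides arbitrarily small values of the parameter outside $\mathcal B$.\epf

\begin{center}
{\footnotesize REFERENCES}
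\end{center}
{\small
\noindent
[AFL] D. Azagra, J. Ferrera and F. L\'opez-Mesas, Nonsmooth analysis and Hamilton--Jacobi equations on Riemannian manifolds, arXiv:math/0305427\newline
[Ba] S. Barannikov, The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} \textbf{21} (1994) 93--115\newline
[CF] K. Cieliebak and U. Frauenfelder, Morse homology on noncompact manifolds, \emph{J. Korean Math. Soc.} \textbf{48} (2011) 749--774\newline
[DG] D. D'Acunto and V. Grandjean, On gradient at infinity of semialgebraic functions, \emph{Ann. Polon. Math.} \textbf{87} (2005) 39--49\newline
[DGZ] R. Deville, G. Godefroy and V. Zizler, A smooth variational principle with applications to Hamilton--Jacobi equations in infinite dimensions, \emph{J. Funct. Anal.} \textbf{111} (1993) 197--212\newline
[DM] A. Doan and J. Mu\~noz-Ech\'aniz, A Morse complex for the homology of vanishing cycles, arXiv:2509.20685\newline
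[DY] X. Dai and J. Yan, Witten deformation for noncompact manifolds with bounded geometry, arXiv:2005.04607\newline
[Fe] H. Federer, \emph{Geometric measure theory}, Springer 1969\newline
[G] R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann 1973\newline
[HL] F.R. Harvey and H.B. Lawson, Finite volume flows and Morse theory, \emph{Ann. of Math.} \textbf{153} (2001) 1--25\newline
[HM] F.R. Harvey and G. Minervini, Morse Novikov theory and cohomology with forward supports, \emph{Math. Ann.} \textbf{335} (2006) 787--818; statements are numbered as in arXiv:math/0212295\newline
[La] F. Laudenbach, On the Thom--Smale complex, appendix in \emph{Ast\'erisque} \textbf{205} (1992)\newline
[M] G. Minervini, A current approach to Morse and Novikov theories, \emph{Rend. Mat. Appl.} (7) \textbf{36} (2015)\newline
[O] H. Omori, Isometric immersions of Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{19} (1967) 205--214\newline
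[PM] J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer 1982\newline
[St] M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} \textbf{160} (1988) 19--64\newline
[Su] F. Sullivan, A characterization of complete metric spaces, \emph{Proc. AMS} \textbf{83} (1981) 345--346\newline
[W] A.J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. AMS} \textbf{9} (1996) 1051--1094
}

\end{document}
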